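\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\surf}{surf}
\DeclareMathOperator{\bd}{bd}

\title{Surface Area of Unions of Congruent Balls under Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contraction of a finite point set is a rearrangement that increases none of the pairwise distances. The Kneser--Poulsen conjecture predicts that contracting the centers of a family of balls cannot increase the volume of their union. The analogous statement for surface area is false even for congruent disks, by an example of Habicht and Kneser. We determine, in every dimension $d\ge2$, exactly how many congruent balls such an example needs: the surface area inequality holds for at most $d+2$ balls and fails for $d+3$ balls. In particular, the smallest planar example has five disks. We also show that the surface area of the intersection of at most $d+2$ congruent balls cannot decrease under a contraction. This is a special case of a problem of Bezdek and Nasz\'odi.
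\end{abstract}

\section{Introduction}

Throughout, $d\ge2$, and $\B(x,r)$ is the closed ball with center $x$ and radius $r$ in Euclidean space. A configuration $q=(q_1,\dots,q_N)$ in $\E^d$ is a \emph{contraction} of $p=(p_1,\dots,p_N)$ if $|q_i-q_j|\le|p_i-p_j|$ for all $i,j$. The contraction is \emph{strict} if all these inequalities with $i\ne j$ are strict. The \emph{surface area} $\surf(X)$ of a union or intersection $X$ of finitely many balls is the $(d-1)$-dimensional measure of its boundary.

Poulsen \cite{Po} and Kneser \cite{Kn} conjectured that contracting the centers of congruent balls never increases the volume of their union. The conjecture is now usually stated for arbitrary radii, together with the reverse inequality for intersections. Csik\'os \cite{Cs} proved it for continuous contractions. Bezdek and Connelly \cite{BC} proved it in the plane, and for $N\le d+3$ in $\E^d$. This bound was recently raised to $d+4$ by Wu and Peng \cite{WP}, and to $d+5$ by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}.

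For congruent balls, surface area is the derivative of volume with respect to the radius. Hence the surface area version of the conjecture would imply the volume version. It does hold for continuous contractions, as shown by Bollob\'as \cite{Bo} in the plane and by Bezdek and Connelly \cite{BC} in every dimension. This covers arbitrary contractions of $N\le d+1$ points, since these can be carried out continuously in $\E^d$. On the other hand, Habicht and Kneser found a contraction of congruent disks that increases the perimeter of their union (see \cite{KW} and \cite{BC}). This raises the following question, which, to our knowledge, has not been answered in any dimension.

\begin{problem}\label{prob:union}
Find the largest $N$ such that no contraction of the centers of $N$ congruent balls in $\E^d$ increases the surface area of their union.
\end{problem}

For intersections no counterexample is known. Alexander \cite{Al} conjectured that the perimeter of an intersection of congruent disks cannot decrease under a contraction. Bezdek, Connelly and Csik\'os \cite{BCC} confirmed some cases, including that of at most four disks. Bezdek and Nasz\'odi \cite{BN} asked the same question for all intrinsic volumes and all dimensions. The survey \cite{BLN} describes the following case as wide open for $d>2$.

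\begin{problem}\label{prob:inter}
Prove or disprove that a contraction of the centers of congruent balls in $\E^d$ never decreases the surface area of their intersection.
\end{problem}

In this paper we solve Problem~\ref{prob:union} completely. We do not solve Problem~\ref{prob:inter}, or Alexander's conjecture. For these we obtain only the case $N\le d+2$, and a proof that a positive answer in general would imply the Kneser--Poulsen conjecture for intersections of balls of arbitrary radii.

\section{Main Result}

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If $N\le d+2$ and $q$ is a contraction of $p$ in $\E^d$, then for every $r>0$,
\[
\surf\Big(\bigcup_{i=1}^N\B(q_i,r)\Big)\le\surf\Big(\bigcup_{i=1}^N\B(p_i,r)\Big).
\]
\item[(ii)] If $N\ge d+3$, then there are a configuration $p$ and a strict contraction $q$ of it, each consisting of $N$ distinct points of $\E^d$, for which this inequality fails with $r=1$.
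\end{itemize}
\end{theorem}

Part (i) has a version for arbitrary radii. Let $X$ be the union or the intersection of the balls $\B(p_i,r_i)$, where $r_i>0$. Following \cite{BC}, its \emph{weighted surface area} is
\[
A(X):=\sum_i\frac1{r_i}\vol_{d-1}\big(\bd X\cap\bd\B(p_i,r_i)\big),
\]
where a ball that occurs several times is counted once.

\begin{theorem}\label{thm:weighted}
A contraction of the centers of at most $d+2$ balls in $\E^d$ does not increase the weighted surface area of their union, and does not decrease the weighted surface area of their intersection.
\end{theorem}

Taking equal radii gives Theorem~\ref{thm:main}(i), as well as the following.

\begin{corollary}
Problem~\ref{prob:inter} has a positive answer for at most $d+2$ balls.
\end{corollary}

The next statement concerns what remains of Problem~\ref{prob:inter}.

\begin{theorem}\label{thm:hard}
Suppose that Problem~\ref{prob:inter} has a positive answer for $N+1$ balls in $\E^{d+1}$. Then no contraction of the centers of $N$ balls of arbitrary radii in $\E^d$ decreases the volume of their intersection.
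\end{theorem}

Theorem~\ref{thm:weighted} follows quickly from known tools. These are Csik\'os's formula, the method of Bezdek and Connelly of adding two dimensions, and the convexity of wall volumes that was proved in \cite{WP} and \cite{ABPR} for the volume problem. Higher derivatives with respect to the squared radii were used earlier by Gorbovickis \cite{Go}. The new ingredient in Theorem~\ref{thm:main} is the construction in Section~\ref{sec:example}, which shows that the bound $d+2$ is exact.

\section{Truncated Voronoi Cells of a Family of Balls}

Fix positive radii $r_1,\dots,r_N$. For a configuration $z$ in $\E^n$ put
\[
\phi_i(x):=|x-z_i|^2-r_i^2,\qquad B_i(s):=\{x\colon\phi_i(x)\le s\}.
\]
We treat unions and intersections together by means of a sign $\sigma$. For $\sigma=1$ let $X_n(z,s):=\bigcup_iB_i(s)$, and for $\sigma=-1$ let $X_n(z,s):=\bigcap_iB_i(s)$. The volume $V_n(z,s)$ of this set is continuous in $(z,s)$.

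The \emph{Voronoi cell} of the $i$th ball is the closed convex polyhedral set
\[
C_i:=\{x\colon\sigma\phi_i(x)\le\sigma\phi_j(x)\text{ for all }j\}.
\]
It is the nearest-point cell for $\sigma=1$ and the farthest-point cell for $\sigma=-1$, and it does not depend on $s$. The \emph{truncated Voronoi cells} are the sets $C_i\cap B_i(s)=C_i\cap X_n(z,s)$. Finally,
\[
W_{ij}(z,s):=\vol_{n-1}\big(C_i\cap C_j\cap B_i(s)\big)
\]
is the volume of the \emph{wall} between two of them.

The next two lemmas are standard (cf.\ \cite{BC}). We include the short proofs.

\begin{lemma}\label{lem:derivative}
For every configuration $z$ in $\E^d$, the function $s\mapsto V_d(z,s)$ is differentiable at $0$, with derivative $\frac12A(X_d(z,0))$.
\end{lemma}

\begin{proof}
Delete repeated balls. Then no difference $\phi_i-\phi_j$ with $i\neq j$ vanishes identically, so the cells cover $\E^d$ and overlap only in null sets. Put $a_i(\rho):=\vol_{d-1}(C_i\cap\bd\B(z_i,\rho))$. Since $d\ge2$, a hyperplane meets a sphere in a null set of that sphere. Hence $a_i$ is continuous for $\rho>0$. For small $|s|$ we have
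\[
V_d(z,s)=\sum_i\int_0^{\sqrt{r_i^2+s}}a_i(\rho)\,d\rho,
\]
so the derivative at $0$ is $\sum_ia_i(r_i)/(2r_i)$. A point that lies on the $i$th sphere and on no other belongs to $\bd X_d(z,0)$ exactly when it lies in $C_i$. The points lying on two spheres form a null set, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:slicing}
If $z$ is a configuration in $\E^d\subset\E^{d+2}$, then $\frac{\partial}{\partial s}V_{d+2}(z,s)=\pi V_d(z,s)$.
\end{lemma}

\begin{proof}
The slice of $X_{d+2}(z,s)$ over $y\in\E^2$ is $X_d(z,s-|y|^2)$. Integrating in polar coordinates gives $V_{d+2}(z,s)=\pi\int_{-\infty}^sV_d(z,u)\,du$.
\end{proof}

\section{The Variation Formula and the Convexity of Walls}

We need the following special case of Csik\'os's formula.

\begin{theorem}[Csik\'os \cite{Cs}; see also \cite{BC}]\label{thm:csikos}
Let $z(t)$, $0\le t\le1$, be an analytic motion of affinely independent points in $\E^n$, where $n\ge2$. Put $\ell_{ij}(t):=|z_i(t)-z_j(t)|$, and let $s>-\min_ir_i^2$. Then
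\[
\frac{d}{dt}V_n(z(t),s)=\sigma\sum_{i<j}\ell_{ij}'(t)\,W_{ij}(z(t),s).
\]
\end{theorem}

The next lemma is due to Wu and Peng \cite{WP}. The proof below is that of \cite[Section~4]{ABPR}.

\begin{lemma}\label{lem:convex}
Let $d\ge2$, and let $z$ consist of $d+2$ affinely independent points of $\E^{d+2}$. Then each $W_{ij}(z,s)$ is a convex function of $s$.
\end{lemma}

\begin{proof}
The centers span a hyperplane $H$. Let $e$ be a unit normal of $H$. By affine independence there is a unique point $o\in H$ at which all the $\phi_i$ agree. The differences $\phi_i-\phi_j$ are affine, vanish at $o$, and are constant in the direction $e$. Therefore
\[
C_i\cap C_j=\{o+\rho\omega+ye\colon\rho\ge0,\ \omega\in\Omega,\ y\in\R\},
\]
where $\Omega$ is a closed subset of the unit sphere of a $d$-dimensional linear space parallel to $H$. Completing the square, we can write
\[
\phi_i(o+\rho\omega+ye)=(\rho-c(\omega))^2+y^2+b(\omega).
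\]
With the notation $x_+:=\max\{x,0\}$, polar coordinates give
\[
W_{ij}(z,s)=\int_\Omega G_{c(\omega)}\big(s-b(\omega)\big)\,d\omega,
\qquad
G_c(u):=\iint_{x^2+y^2\le u}(c+x)_+^{d-1}\,dx\,dy.
\]
The function $G_c$ is continuous and vanishes for $u\le0$. For $u>0$,
\[
G_c'(u)=\frac12\int_0^\pi\Big[(c+\sqrt u\cos\alpha)_+^{d-1}+(c-\sqrt u\cos\alpha)_+^{d-1}\Big]\,d\alpha .
\]
Since $x\mapsto x_+^{d-1}$ is convex, the integrand is nonnegative and nondecreasing in $u$. Thus $G_c$ is convex on $\R$, and so is $W_{ij}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}

By repeating a ball if necessary, we may assume that $N=d+2$. Let $M_p$ and $M_q$ be the Gram matrices of the vectors $p_i-p_N$ and $q_i-q_N$, where $1\le i\le d+1$. Let $I$ and $J$ be the identity matrix and the all-ones matrix of order $d+1$. For $\eps>0$ the matrix
\[
M(t):=(1-t)M_p+tM_q+\eps(I+J)
\]
is positive definite for $0\le t\le1$. Hence its positive square root depends analytically on $t$. Let $z_1^\eps(t),\dots,z_{d+1}^\eps(t)$ be the columns of this square root, put $z_N^\eps(t):=0$, and regard these points as lying in $\E^{d+2}$. They are affinely independent, and
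\[
\ell_{ij}(t)^2=(1-t)|p_i-p_j|^2+t|q_i-q_j|^2+2\eps\qquad(i\ne j).
\]
In particular, $\ell_{ij}'\le0$. For $s>-\min_ir_i^2$, Theorem~\ref{thm:csikos} gives
\[
\sigma\big(V_{d+2}(z^\eps(0),s)-V_{d+2}(z^\eps(1),s)\big)
=\int_0^1\sum_{i<j}\big(-\ell_{ij}'(t)\big)\,W_{ij}(z^\eps(t),s)\,dt .
\]
By Lemma~\ref{lem:convex}, this is a convex function of $s$.

As $\eps\to0$, the configurations $z^\eps(0)$ and $z^\eps(1)$ converge to congruent copies of $p$ and $q$. It follows that $\sigma(V_{d+2}(p,s)-V_{d+2}(q,s))$ is convex on the same interval. By Lemma~\ref{lem:slicing}, the function $\sigma(V_d(p,s)-V_d(q,s))$ is nondecreasing there. Differentiating it at $s=0$ and using Lemma~\ref{lem:derivative}, we obtain
\[
\sigma\big(A(X_d(p,0))-A(X_d(q,0))\big)\ge0 .
\]
This proves Theorem~\ref{thm:weighted}, and with it Theorem~\ref{thm:main}(i). \qed

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:example}

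In this section all balls have a common radius $r$. For configurations $p$ and $q$ in $\E^d$ put
\[
g(r):=\vol_d\Big(\bigcup_i\B(p_i,r)\Big)-\vol_d\Big(\bigcup_i\B(q_i,r)\Big).
\]
By Lemma~\ref{lem:derivative}, $g$ is differentiable for $r>0$, and $g'(r)$ is the difference of the two surface areas. So it suffices to find a contraction with
\begin{equation}\label{eq:goal}
g(1)>g(2).
\end{equation}
Indeed, the mean value theorem then gives $r\in(1,2)$ with $g'(r)<0$, and we rescale by $1/r$.

We shall place $d+1$ centers in a hyperplane and two more symmetrically on its two sides. The contraction reflects one of the last two onto the other. The volume lost turns out to be an average of the volumes of a one-parameter family of Voronoi cells in the hyperplane.

Put $n:=d-1$. Let $b_0,\dots,b_n$ be unit vectors in $\E^n$ that are the vertices of a regular simplex centered at the origin. (For $n=1$, take $b_0=1$ and $b_1=-1$.) For a large number $L$ define $n+2=d+1$ points by
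\[
a_0:=b_0,\qquad a_i:=Lb_i\quad(1\le i\le n),\qquad a_{n+1}:=2b_0 .
\]
For $m\in\R$ let
\[
D(m):=\{\xi\in\E^n\colon2\langle\xi,a_i\rangle<|a_i|^2+m\ \text{ for }0\le i\le n+1\}.
\]
These sets are bounded and increase with $m$. Their volume $v(m):=\vol_nD(m)$ is continuous. Finally, put
\[
T(r):=\int_{-1}^1v(2rt)\,dt .
\]

\begin{lemma}\label{lem:T}
If $L$ is sufficiently large, then $T(1)>T(2)$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto(\langle\xi,b_i\rangle)_{i=0}^n$ takes $\E^n$ onto the set of vectors with coordinate sum zero. Hence the simplex $\{\xi\colon\langle\xi,b_i\rangle<h_i,\ 0\le i\le n\}$ is a translate of the one in which every $h_i$ is replaced by the mean of the $h_i$. When $h_0+\dots+h_n>0$, its volume is therefore $\kappa(h_0+\dots+h_n)^n$, where $\kappa>0$ depends only on $n$.

The set $D(m)$ is such a simplex. For $1\le i\le n$ we have $h_i=(L^2+m)/(2L)$. The two parallel constraints coming from $a_0$ and $a_{n+1}$ give
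\[
h_0=\theta(m):=\min\Big\{\frac{1+m}2,\ \frac{4+m}4\Big\}=\frac{1+m}2-\frac{(m-2)_+}4 .
\]
Thus, as $L\to\infty$, we have uniformly for $|m|\le4$
\[
v(m)=\kappa\Big(\frac{nL}2+\theta(m)+\frac{nm}{2L}\Big)^n
=\kappa\Big(\frac{nL}2\Big)^n\Big(1+\frac{2\theta(m)}L+O(L^{-2})\Big).
\]
Since
\[
\int_{-1}^1\theta(2t)\,dt=1
\qquad\text{and}\qquad
\int_{-1}^1\theta(4t)\,dt=1-\frac14\int_{1/2}^1(4t-2)\,dt=\frac78,
\]
it follows that
\[
T(1)-T(2)=\kappa\Big(\frac{nL}2\Big)^n\Big(\frac1{4L}+O(L^{-2})\Big).
\]
This is positive for large $L$.
\end{proof}

Fix $L$ as in Lemma~\ref{lem:T}, and write $\E^d=\E^n\times\R$. For $0<\eps<1$ let $p$ consist of the $d+3$ distinct points
\[
(\eps a_i,0)\quad(0\le i\le n+1),\qquad p_+:=(0,\eps^2),\qquad p_-:=(0,-\eps^2).
\]
Let $q$ be obtained from $p$ by moving $p_-$ to $p_+$. One distance drops to zero and all the others are unchanged, so $q$ is a contraction of $p$.

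\begin{lemma}\label{lem:limit}
For $r\in\{1,2\}$ we have $\lim_{\eps\to0}\eps^{-(d+1)}g(r)=T(r)$.
\end{lemma}

\begin{proof}
The number $g(r)$ is the volume of the set $E$ of points of $\B(p_-,r)$ that lie in none of the other $d+2$ balls. The point $(\eps\xi,-y)$ belongs to $E$ if, and only if,
\begin{align}
\eps^2|\xi|^2+(y-\eps^2)^2&\le r^2<\eps^2|\xi|^2+(y+\eps^2)^2,\label{eq:first}\\
\eps^2|\xi-a_i|^2+y^2&>r^2\qquad(0\le i\le n+1).\label{eq:second}
\end{align}
From \eqref{eq:first} we get $0<y\le r+\eps^2$. Combining \eqref{eq:second} with the first inequality of \eqref{eq:first} gives
\[
2\langle\xi,a_i\rangle<|a_i|^2+2y-\eps^2\le|a_i|^2+5 .
\]
So we may restrict $\xi$ to the bounded set $D(5)$, which does not depend on $\eps$.

On $D(5)$, the function $w(\xi):=\sqrt{r^2-\eps^2|\xi|^2}$ tends to $r$ uniformly as $\eps\to0$. For small $\eps$, condition \eqref{eq:first} therefore says exactly that
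\[
y=w(\xi)+\eps^2t\qquad\text{for some }t\in(-1,1].
\]
Substituting this into \eqref{eq:second} and dividing by $\eps^2$ turns \eqref{eq:second} into
\[
2\langle\xi,a_i\rangle<|a_i|^2+2w(\xi)t+\eps^2t^2\qquad(0\le i\le n+1).
\]

Let $0<\delta<1$. For small $\eps$ we have $|2w(\xi)t+\eps^2t^2-2rt|<\delta$ throughout $D(5)\times(-1,1]$. Hence, for each $t$, the set of admissible $\xi$ contains $D(2rt-\delta)$ and is contained in $D(2rt+\delta)$. The Jacobian of the map $(\xi,t)\mapsto(\eps\xi,-w(\xi)-\eps^2t)$ has absolute value $\eps^{n+2}=\eps^{d+1}$. Consequently,
\[
\int_{-1}^1v(2rt-\delta)\,dt\le\eps^{-(d+1)}g(r)\le\int_{-1}^1v(2rt+\delta)\,dt .
\]
The lemma follows from the continuity of $v$.
\end{proof}

By Lemmas~\ref{lem:T} and~\ref{lem:limit}, inequality \eqref{eq:goal} holds for all sufficiently small $\eps$. Fix such an $\eps$.

It remains to make the contraction strict and the centers distinct, and to allow any $N\ge d+3$. Inequality \eqref{eq:goal} survives small perturbations of the centers, and also the addition of centers close to existing ones. First multiply $q$ by a factor slightly less than $1$. As the points of $p$ are distinct, the contraction becomes strict. Next add $N-d-3$ new distinct points to $p$, all sufficiently close to $p_1$, and map each of them to $q_1$. The contraction remains strict. Finally, perturb the points of $q$ so that they become distinct. This completes the proof. \qed

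\begin{remark}\rm
In the plane, the formula for $v$ is affine in $\theta(m)$ and $m$, and $L=6$ gives $T(1)-T(2)=\frac18$. So for small $\eps$ and a suitable $r\in(1,2)$, the five disks of radius $r$ centered at
\[
(-6\eps,0),\quad(\eps,0),\quad(2\eps,0),\quad(0,\eps^2),\quad(0,-\eps^2)
\]
have a union whose perimeter increases when the last disk is reflected in the horizontal axis.
\end{remark}

\section{Proof of Theorem~\ref{thm:hard}}

Let $q$ be a contraction of $p$ in $\E^d$, and let $r_1,\dots,r_N>0$. By continuity of volume we may assume that the contraction is strict. (Shrink $q$ slightly, and then separate the coincident points of $p$.) Put $K(p):=\bigcap_i\B(p_i,r_i)$. For large $R$ define $N+1$ points of $\E^d\times\R$ by
\[
\hat p_0:=(0,-R),\qquad
\hat p_i:=\Big(2p_i,\ 2\sqrt{R^2-r_i^2-|p_i|^2}-R\Big)\quad(1\le i\le N).
\]
Define $K(q)$ and $\hat q$ in the same way. Then
\[
|\hat p_i-\hat p_0|^2=4(R^2-r_i^2)=|\hat q_i-\hat q_0|^2 .
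\]
For $i,j\ge1$ we have $|\hat p_i-\hat p_j|\to2|p_i-p_j|$ and $|\hat q_i-\hat q_j|\to2|q_i-q_j|$ as $R\to\infty$. Thus $\hat q$ is a contraction of $\hat p$ when $R$ is large.

Put $K_R(p):=\bigcap_{i=0}^N\B(\hat p_i,R)$. The lens $\B(\hat p_0,R)\cap\B(\hat p_i,R)$ has center $(p_i,O(1/R))$ and diameter $2r_i$. Hence the sets $K_R(p)$ are uniformly bounded. For $x$ in a bounded set, the point $(x,y)$ belongs to this lens exactly when
\[
\tfrac12|x-2p_i|^2-r_i^2-|p_i|^2+O(R^{-2})\le Ry\le-\tfrac12|x|^2+O(R^{-2}).
\]
The upper bound does not depend on $i$, and the upper bound minus the lower bound is $r_i^2-|x-p_i|^2+O(R^{-2})$. This has two consequences for large $R$. First, $K_R(p)$ lies in any prescribed neighborhood of $K(p)\times\{0\}$, and it is empty if $K(p)$ is empty. Second, the projection of $K_R(p)$ to $\E^d$ contains any prescribed compact subset of the interior of $K(p)$.

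Surface area is monotone and continuous on compact convex sets. Moreover, the surface area of a convex body is at least twice the volume of its projection to a hyperplane. Therefore $\surf K_R(p)\to2\vol_dK(p)$, and the same holds for $q$. By hypothesis, $\surf K_R(p)\le\surf K_R(q)$. Letting $R\to\infty$ gives $\vol_dK(p)\le\vol_dK(q)$. \qed

\end{document}
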